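\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\disc}{\mathrm{disc}}

\title{Sublogarithmic Erd\H{o}s Discrepancy\\ from Small Prime Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s conjectured that every $\pm1$ sequence has discrepancy $\Omega(\log N)$ on the
homogeneous arithmetic progressions in $[N]$. We show that this conjecture is incompatible
with the expected distribution of the primes. Suppose that the primes up to $N$ in each
nonzero class modulo $3$ have gaps at most $\exp((\log N)^{1/3})$, which is far weaker than
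what Cram\'er's model predicts. Then there is a completely multiplicative $\pm1$ function of
discrepancy $(\log N)^{2/3+o(1)}$. There is also a sequence of unit vectors of discrepancy
$(\log N)^{1/3+o(1)}$, below the rate $\sqrt{\log N}$ that was thought to be possibly
optimal. Gaps of size $N^{o(1)}$ already refute the conjecture. Unconditionally, we multiply
the best known upper bound by $7/12+o(1)$. The proof corrects a Dirichlet character at a
sparse random set of primes, placed according to Engel expansions.
\end{abstract}

\section{Introduction}

In a \emph{prefix balancing} problem we are given vectors $v_1,\ldots,v_N$ and look for signs
$f(1),\ldots,f(N)\in\{-1,1\}$ that keep all the sums $\sum_{n\le x}f(n)v_n$ small in the
$\ell_\infty$ norm. When $\|v_n\|_2\le1$, Kulkarni, Reis and Rothvoss~\cite{KRR} achieve
$O(\sqrt{\log N})$ with an online algorithm, and no online algorithm does better.

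The best known instance of prefix balancing goes back to Erd\H{o}s in the 1930s. Here
$v_n=\sum_{d\mid n}e_d$ lists the divisors of $n$, and the quantity to be minimized is
\[
 \disc_N(f):=\max_{dn\le N}\Big|\sum_{j=1}^n f(dj)\Big|.
\]
Let $D(N)$ be its minimum over all $f:[N]\to\{-1,1\}$. Erd\H{o}s conjectured that
$D(N)\to\infty$, and more precisely that $D(N)=\Omega(\log N)$~\cite{Erd57,Erd64}. The first
conjecture is a celebrated theorem of Tao~\cite{Tao}. The second is open.

The second conjecture matches the best construction. If $f$ is completely multiplicative,
then $\disc_N(f)=\max_{x\le N}|\sum_{n\le x}f(n)|$. Take the nonprincipal character modulo
$3$ and replace its value at the prime $3$ by a sign. This gives logarithmic
discrepancy~\cite{BCC}, and the sign $-1$ gives $D(N)\le\log_9N+O(1)$. We know of no earlier
asymptotic improvement, even in the leading constant.

Tao's theorem also holds when the $f(n)$ are unit vectors in a Hilbert space, with norms in
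place of absolute values. In that setting the same character gives $O(\sqrt{\log N})$, and
Tao raised the possibility that this rate is optimal~\cite{Tao}.

\subsection{Our contributions}

Let $G(N)$ be the least integer $G$ such that every interval $[y,y+G)\subseteq[1,N]$ contains
a prime congruent to $1$ and a prime congruent to $2$ modulo $3$. Cram\'er's
model~\cite{Cramer} predicts $G(N)=(\log N)^{2+o(1)}$. Our main result needs much less.

\begin{theorem}\label{thm:main}
If $G(N)\le\exp((\log N)^{1/3})$, then there is a completely multiplicative function
$g:\setN\to\{-1,1\}$ with
\[
 \disc_N(g)\lesssim(\log N)^{2/3}\sqrt{\log\log N}.
\]
\end{theorem}

The function $g$ depends on $N$. If we give up multiplicativity, one sequence serves all $N$.

\begin{corollary}\label{cor:infinite}
\begin{enumerate}
\item[(a)] If $G(N)\le\exp((\log N)^{1/3})$ for all large $N$, then there is an
$f:\setN\to\{-1,1\}$ with $\disc_N(f)\lesssim(\log N)^{2/3}\sqrt{\log\log N}$ for all large $N$.
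\item[(b)] If $G(N)=N^{o(1)}$, then there is an $f:\setN\to\{-1,1\}$ with
$\disc_N(f)=o(\log N)$.
\end{enumerate}
\end{corollary}

So Erd\H{o}s's conjecture can only be true if the primes in one of the two classes have gaps
of polynomial size. The vector-valued rate falls as well.

\begin{theorem}\label{thm:hilbert}
If $G(N)\le\exp((\log N)^{1/3})$, then there are unit vectors $f(1),\ldots,f(N)$ in a Hilbert
space with $\disc_N(f)\lesssim(\log N)^{1/3}(\log\log N)^{1/4}$.
\end{theorem}

These bounds are conditional. The hypothesis $G(N)=N^{o(1)}$ is unproved, even under the
Generalized Riemann Hypothesis, and we do not obtain $D(N)=o(\log N)$ without it. What is
known about primes gives the following.

\begin{theorem}\label{thm:uncond}
Unconditionally, $D(N)\le(\frac7{12}+o(1))\log_9N$. The bound is attained by completely
multiplicative functions.
\end{theorem}

All of these follow from one inequality between discrepancy and primes in short intervals.

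\begin{theorem}\label{thm:general}
Let $L:=\log N$, $H\ge1$ and $L^{1/3}\le\lambda\le L/2$, and put
$\Delta:=\sqrt{\lambda L\log(L/\lambda)}$. Suppose that every interval
$[y,y+H)\subseteq[H,N]$ contains at least $e^{-\lambda}H$ primes in each of the classes $1$
and $2$ modulo $3$. Then:
\begin{enumerate}
\item[(a)] some completely multiplicative $g:\setN\to\{-1,1\}$ has
$\disc_N(g)\le\log_9H+O(\Delta)$;
\item[(b)] some unit vectors $f(1),\ldots,f(N)$ have $\disc_N(f)\lesssim\sqrt{\log H+\Delta}$.
\end{enumerate}
\end{theorem}

Logarithms without a subscript are natural, and all implied constants are absolute.

\subsection{An Overview of our Techniques}

The partial sum of the modified character at $x$ has one term for each ternary digit of $x$.
Fix $w=3^k$. We tolerate the lowest $k$ digits, which cost about $k/2$. The other digits
contribute a step function that jumps only at multiples of $w$. We regard each jump as a
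\emph{request}, to be cancelled by changing the value of the function at a prime shortly
after it.

Changing the value at a prime $q$ also changes it at $2q,3q,\ldots$. We call these changes
\emph{echoes}. If every echo became a new request, the requests would soon outnumber the
primes. In principle M\"obius inversion removes the echoes: after acting at a position $y$,
act also at $cy$ for all squarefree $c$, with weight $\mu(c)$. This meets two obstacles.
\begin{enumerate}
\item[(i)] There is no prime exactly at $cy$. The $2^{\nu}$ echoes near $by$, where $b$ has
$\nu$ prime factors, cancel in total. But they arrive at different times, and their partial
sums can be large.
\item[(ii)] For large $b$ the echoes drift so far apart that they no longer cancel in time.
\end{enumerate}

We solve (i) by displacing the primes on purpose. For $c=p_1\cdots p_j$ with
$p_1<\cdots<p_j$, we act near $c(y+s\,e(c))$, where $s$ is a small delay and
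\[
 e(c):=\frac1{p_1}+\frac1{p_1p_2}+\cdots+\frac1{p_1\cdots p_j}
\]
is an Engel expansion. The echoes near $by$ then split into cancelling groups that occupy
\emph{disjoint} intervals. Their partial sums are therefore $O(1)$, for every $b$.

We solve (ii) by letting the echoes with a multiplier above a threshold $z$ become new
requests. Each request is served after a random delay, drawn from an interval whose length
shrinks as the position grows. A new request lies at least a factor $z$ beyond its parent.
There the permitted delay is much shorter, so the parent's randomness spreads it over many
possible intervals. This prevents requests from accumulating. The permitted delay has to
start below $w$ and end above the prime gaps, and this determines $k$.

\subsection{A Brief History of the Erd\H{o}s Discrepancy Problem}

The modified characters were analyzed by Borwein, Choi and Coons~\cite{BCC}. The Polymath5
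project, surveyed by Gowers~\cite{Gowers}, reduced the vector-valued problem to one about
random completely multiplicative functions. It also experimented with choosing the values at
primes greedily, and our construction is a randomized descendant of that idea. Konev and
Lisitsa~\cite{KL} showed by computer that the longest sequence of discrepancy $2$ has length
$1160$. Tao~\cite{Tao} proved that $D(N)\to\infty$, and McNamara~\cite{McN} made this
quantitative with a small power of $\log\log N$.

General vector balancing has advanced quickly. The online walk of Alweiss, Liu and
Sawhney~\cite{ALS} was followed by the optimal bound of~\cite{KRR}, which
Aden-Ali~\cite{AA} attained in linear time. Altschuler and Tikhomirov~\cite{AT} treated sparse
vectors online, and Guo, Fang and Lu~\cite{GFL} proved the Koml\'os conjecture. These
theorems apply equally to every subsequence of their input. They cannot give polylogarithmic
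bounds for $D(N)$, because Nikolov and Talwar~\cite{NT} showed that the hereditary
discrepancy of homogeneous progressions is $N^{\Theta(1/\log\log N)}$. From online balancing
we take only the principle of proceeding from left to right and using randomness against an
input that is fixed in advance.

\section{Preliminaries}

\subsection{Number theory}

Let $\chi$ be the nonprincipal character modulo $3$. Its partial sums
$X(x):=\sum_{n\le x}\chi(n)$ lie in $\{0,1\}$. For a complex number $\omega$ with
$|\omega|=1$, let $g_\omega$ be the completely multiplicative function with
$g_\omega(3)=\omega$ and $g_\omega(p)=\chi(p)$ for all primes $p\ne3$. Write
$S_\omega(x):=\sum_{n\le x}g_\omega(n)$. Sorting the integers by their power of $3$ gives, for
each $k\ge1$,
\begin{equation}\label{eq:digits}
 S_\omega(x)=F_{\omega,k}(x)+\omega^kS_\omega(x/3^k),
 \qquad F_{\omega,k}(x):=\sum_{j=0}^{k-1}\omega^jX(x/3^j).
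\end{equation}
Since $X\in\{0,1\}$, and by orthogonality over the $k$-th roots of unity,
\begin{equation}\label{eq:low}
 |F_{-1,k}(x)|\le\lceil k/2\rceil,
 \qquad \frac1k\sum_{\omega^k=1}|F_{\omega,k}(x)|^2\le k.
\end{equation}

For squarefree $c$ we use the Engel expansion $e(c)$ defined above, with $e(1):=0$. We have
$0\le e(c)<\sum_{i\ge2}1/i!<1$. If $P$ is a prime larger than every prime factor of $c$, then
$e(cP)=e(c)+\frac1{cP}$.

\begin{lemma}\label{lem:engel}
Let $P$ be a prime and $0\le\theta\le1/P$. As $c$ ranges over the squarefree integers whose
prime factors are all smaller than $P$, the intervals
$[\,e(c),\,e(c)+\frac{1+\theta}{cP}\,)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Take $c\ne c'$ and list the prime factors of $cP$ and of $c'P$ in increasing order. Both lists
end with $P$, so neither is a prefix of the other. Let $c_0$ be the product of their longest
common prefix. By symmetry, assume that the next entries are $p$ for $cP$ and $p'<p$ for
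$c'P$. Then $p'\ne P$, so $p'$ divides $c'$ and
\[
 e(c')\ge e(c_0)+\frac1{c_0p'}\ge e(c_0)+\frac1{c_0(p-1)}.
\]
It suffices to show that the interval of $c$ ends at or before the last quantity. Note that
$\frac{1+\theta}P<\frac1{P-1}$. If $p=P$, then $c=c_0$ and we are done. Otherwise
$\frac{1+\theta}P<\frac1p$, and every prime after $p$ in the list exceeds $p$. Hence
\[
 e(c)+\frac{1+\theta}{cP}\le e(c_0)+\frac1{c_0}\sum_{i\ge1}p^{-i}
 =e(c_0)+\frac1{c_0(p-1)}.\qedhere
\]
\end{proof}

The next result is needed only for Theorem~\ref{thm:uncond}. It is Huxley's
theorem~\cite{Huxley} for arithmetic progressions; see~\cite{PPS}.

\begin{theorem}\label{thm:huxley}
Fix $\vartheta>7/12$. As $y\to\infty$, uniformly for $y^\vartheta\le H\le y$, the interval
$[y,y+H)$ contains $(\frac12+o(1))H/\log y$ primes in each of the classes $1$ and $2$
modulo $3$.
\end{theorem}

\subsection{Probability}

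We use a standard form of the Chernoff bound.

\begin{lemma}\label{lem:tail}
Let $Y_1,\ldots,Y_r\in[0,4]$ be adapted to a filtration $(\mathcal F_j)$ and let
$\Lambda\ge1$. If $\sum_j\E[Y_j\mid\mathcal F_{j-1}]\le1/\Lambda$ almost surely, then
$\Pr[\sum_jY_j\ge u]\le e\,\Lambda^{-u/4}$ for all $u\ge0$.
\end{lemma}

\begin{proof}
By convexity $\Lambda^{Y_j/4}\le1+\Lambda Y_j$. So the products
$\prod_{i\le j}\Lambda^{Y_i/4}\exp(-\Lambda\E[Y_i\mid\mathcal F_{i-1}])$ form a
supermartingale. Thus $\E[\Lambda^{\sum_jY_j/4}]\le e$, and Markov's inequality applies.
\end{proof}

\section{Trains of primes}\label{sec:trains}

In this section we describe the set of primes that serves one request. Fix $N,H,\lambda$ as in
Theorem~\ref{thm:general} and define
\[
 \Lambda:=e^\lambda,\qquad \zeta:=\sqrt{\frac{\lambda L}{\log(L/\lambda)}},\qquad
 z:=e^\zeta,\qquad m:=\Big\lceil\frac{24L}\lambda\Big\rceil,
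\]
\[
 U:=H\exp\Big(\frac{3\lambda L}\zeta+5\zeta\log\frac L\zeta+3\zeta\Big).
\]
Let $w=3^k$ be the least power of $3$ with $w\ge Uz^{10}$. Until
Section~\ref{sec:applications} we assume that $N$ and $L/\lambda$ exceed a large absolute
constant and that $w\le N$. Then $10\lambda\le\zeta\le L$, so $z\ge\Lambda^{10}$. Since
$\lambda\ge L^{1/3}$, each of the polynomials in $L$ and $m$ that occur below is at most
$\Lambda$. Moreover
\begin{equation}\label{eq:size}
 \log w=\log H+O(\Delta),\qquad m=O(\Delta).
\end{equation}
Indeed $\lambda L/\zeta=\Delta$, $\zeta\log(L/\zeta)\le\zeta\log(L/\lambda)=\Delta$, and
$L/\lambda\le\sqrt{\lambda L}$.

For $t\ge w$ we define a cutoff $B(t):=t/U\ge z^{10}$ and three lengths,
\[
 \ell(t):=\frac U{10}\,B(t)^{-3\lambda/\zeta}\Big(\frac\zeta{\log B(t)}\Big)^{5\zeta},
 \qquad s(t):=\frac{\ell(t)}{\Lambda^2z},\qquad h(t):=\frac{s(t)}{2z}.
\]

\begin{lemma}\label{lem:scales}
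The function $\ell$ is decreasing and at most $U/10$. For all $t\ge w$:
\begin{enumerate}
\item[(a)] $\ell(2t)\ge\ell(t)/2$;
\item[(b)] $\ell(x)\le\Lambda^{-3}\ell(t)$ whenever $x\ge zt$;
\item[(c)] $\ell(x)\le\Lambda^{-3}h(t)$ whenever $x\ge tB(t)$;
\item[(d)] $h(t)\ge\Lambda^2H$ if $t\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence is clear. For (a), the derivative of $-\log\ell$ with respect to $\log t$
is $3\lambda/\zeta+5\zeta/\log B(t)\le0.8$. For (b), use $z^{-3\lambda/\zeta}=\Lambda^{-3}$.
For (c), note that $B(tB(t))=B(t)^2$. Hence
$\ell(x)\le2^{-5\zeta}\ell(t)\le z^{-3}\ell(t)\le\Lambda^{-3}h(t)$. For (d), the bound
$B(t)\le N$ gives $\ell(t)\ge Hz^3/10$, and so $h(t)\ge Hz/(20\Lambda^2)\ge\Lambda^2H$.
\end{proof}

The \emph{window} of an integer $t\in[w,N]$ is $[t,t+2\ell(t)]$. The \emph{slot} of an
integer $x\in[w,N]$ is $I_x:=[x-4\ell(x),x]$. It contains at most $5\ell(x)$ integers. By
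Lemma~\ref{lem:scales}(a),
\begin{equation}\label{eq:window}
 \text{if a real number $u\le N$ lies in the window of $t$, then $t\in I_{\lfloor u\rfloor}$.}
\end{equation}

Now fix an integer $t\in[w,N]$ and write $B,\ell,s,h$ for the values at $t$. The \emph{nodes}
of $t$ are the squarefree integers $c\le B$ whose prime factors are all at most $z$. Given
$y\in[t,t+\ell]$, the \emph{range} of the node $c$ is
\[
 R_c:=[y_c,y_c+h),\qquad y_c:=c\,(y+s\,e(c)).
\]
A \emph{train} at $t$ consists of a choice of $y$ and of two points $q_c^+,q_c^-\in R_c$ for
each node $c$. An \emph{echo} is a triple $(c,\pm,a)$ with $a\in\setN$. Its \emph{position} is
$aq_c^\pm$, its \emph{multiplier} is $a$ and its \emph{index} is $b:=ca$. Since $e(c)<1$ and
$h\le s$, an echo of index $b$ lies in the \emph{block} $[by,\,b(y+2s))$. Every point of this
block, divided by $b$, lies in the window of $t$.

Let $b\le B$ have a prime factor at most $z$, and let $P$ be the largest such factor. The
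nodes dividing $b$ form pairs $(c,cP)$, where all prime factors of $c$ are smaller than $P$.
The four echoes of index $b$ that belong to such a pair form a \emph{quadruple}. With
$a:=b/(cP)$, the two echoes of $c$ have multiplier $aP$ and the two echoes of $cP$ have
multiplier $a$. The \emph{hull} of the quadruple is the interval
\begin{equation}\label{eq:hull}
 \big[\,b(y+s\,e(c)),\ b(y+s\,e(c))+a(s+h)\,\big).
\end{equation}
We call the quadruple and its hull \emph{short} if $a\le z$, and \emph{long} otherwise. Every
echo is of one of three kinds:
\begin{itemize}
\item \emph{inner}, if it has index $1$ or belongs to a short quadruple;
\item \emph{middle}, if it has index at most $B$ and is not inner;
\item \emph{outer}, if it has index larger than $B$.
\end{itemize}

\begin{lemma}\label{lem:train}
Every train at $t$ has the following properties.
\begin{enumerate}
\item[(a)] The ranges are pairwise disjoint, and so are the hulls. Each hull contains the four
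echoes of its quadruple and lies in the block of their index.
\item[(b)] The range $R_1$ lies in the window of $t$. Every other range lies in a short hull.
\item[(c)] Inner echoes have multiplier at most $z^2$. Middle and outer echoes lie beyond
$zt$, and outer echoes lie beyond $tB$.
\item[(d)] Every slot contains at most four middle echoes.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $2sB\le t/5$. So the blocks with $b\le B$ are at distance at least $t/2$ from each
other, which is more than the length of any slot. The range $R_c$ lies in block $c$, so the
ranges are disjoint.

Consider a quadruple and let $\xi$ be the left end of its hull. Since $b\,s/(cP)=as$ and
$Ph\le s/2$,
\begin{equation}\label{eq:ends}
 aP\cdot R_c\subseteq[\xi,\ \xi+as/2),\qquad a\cdot R_{cP}=[\xi+as,\ \xi+a(s+h)).
\end{equation}
Thus the hull contains the four echoes, and it lies in block $b$. The map
$u\mapsto(u-by)/(bs)$ takes the hull to the interval of Lemma~\ref{lem:engel}, with
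$\theta=h/s\le1/P$. So hulls of the same index are disjoint. This proves (a).

The first part of (b) is clear. For a node $c'>1$, apply \eqref{eq:ends} with $b=cP=c'$ and
$a=1$.

For (c), the multipliers in a short quadruple are $a\le z$ and $aP\le z^2$. A middle echo
either lies in a long quadruple or has an index $b>1$ with no prime factor up to $z$. In both
cases $b>z$. An outer echo has $b>B\ge z$. Finally, every position is at least $bt$.

For (d), suppose that $I_x$ contains a middle echo. Then $x\ge zt$, so the length of $I_x$ is
at most $4\Lambda^{-3}\ell<zs/2$. All middle echoes in $I_x$ have the same index $b$. If $b$
has no prime factor up to $z$, there are only two echoes of index $b$. Otherwise the middle
echoes of index $b$ form long quadruples with disjoint hulls. By \eqref{eq:ends}, each of
these consists of a left pair and a right pair, more than $zs/2$ apart. Any five consecutive
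echoes include a left and a right echo of one quadruple, so they do not fit in $I_x$.
\end{proof}

\section{Existence of a sparse schedule}

Next we decide which primes will be changed. Their new values play no role yet. We maintain a
multiset of \emph{requests}, each located at an integer in $[w,N]$. For an integer
$x\in[w,N]$, let $M(x)$ be the number of requests in $I_x$, served or not. Let $A(x)$ be the
number of short hulls that contain $x$, over all trains drawn so far.

Start with one request at each multiple of $w$ in $[w,N]$. Repeat the following steps until
all requests are served.
\begin{enumerate}
\item Take an unserved request with the smallest position $t$. Draw $y$ uniformly from
$[t,t+\ell(t)]$.
\item Go through the nodes $c$ of $t$. If $y_c+h(t)\le N$, draw $q_c^+$ and $q_c^-$ uniformly
from the primes in $R_c$ that are congruent to $1$ and to $2$ modulo $3$, respectively, and
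have not been drawn before. Otherwise let $q_c^+=q_c^-$ be any point of $R_c$ beyond $N$, and
call $c$ a \emph{dummy} node.
\item Mark the request as served. Create one new request at the position of each middle or
outer echo that is at most $N$.
\item Abort if $M(x)>m$ or $A(x)>m$ for some $x$.
\end{enumerate}
Echoes of dummy nodes lie beyond $N$, so new requests are at integer positions. They lie
beyond $zt$, so requests are served in nondecreasing order of position. Until an abort there
are at most $m$ requests at each position, so the procedure stops after at most $mN$ rounds.
If it stops without aborting, we call the outcome a \emph{schedule}.

\begin{proposition}\label{prop:schedule}
Step 2 can always be carried out, and the procedure produces a schedule with probability at
least $1/2$. For each $x$, the final values satisfy $\E[(M(x)+A(x))^2]=O(1)$.
\end{proposition}

\begin{proof}
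At the start $M(x)\le1$, since slots are shorter than $w$. So $M,A\le m$ holds at the
beginning of every round. Every request that is ever served exists at the beginning of the
last round. Hence \eqref{eq:window} and Lemma~\ref{lem:train}(a),(b) give the following, on
every run.
\begin{itemize}
\item[(S1)] Each real $u\le N$ lies in the windows of at most $m$ served requests.
\item[(S2)] At the beginning of each round, each integer $q\le N$ lies in at most $2m$ of the
ranges drawn so far. In total it lies in at most $2m+1$ ranges.
\end{itemize}

\noindent{\bf Claim I.} \emph{In Step 2, each prime is drawn from at least $h(t)/(4\Lambda)$
candidates.}

\noindent{\bf Proof of Claim I.} Write $h=h(t)$. By Lemma~\ref{lem:scales}(d), the range
$R_c\subseteq[H,N]$ contains at least $h/(2H)$ disjoint intervals of length $H$. So it
contains at least $h/(2\Lambda)$ primes in each class. The other ranges of the current train
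miss $R_c$. The ranges of earlier trains have length at least $h$, so any of them that
contains an integer of $R_c$ contains the first or the last such integer. By (S2), at most
$4m$ primes of each class in $R_c$ have been drawn. Finally $4m\le h/(4\Lambda)$, because
$h\ge\Lambda^2$. \hfill$\diamond$

\medskip
Fix an integer $x\in[w,N]$. We consider three counts: the short hulls that contain $x$, the
middle echoes in $I_x$, and the outer echoes in $I_x$.

\medskip
\noindent{\bf Claim II.} \emph{Each of the three counts is at least $u$ with probability at
most $e\,\Lambda^{-u/4}$.}

\noindent{\bf Proof of Claim II.} In each case we verify the hypotheses of
Lemma~\ref{lem:tail}. We will use that there are at most $5\ell(x)\cdot2L$ pairs $(n,q)$ with
$n\in I_x$ an integer and $q$ a prime factor of $n$.

\emph{Short hulls.} One step of the filtration is one round. It contributes at most $1$, by
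Lemma~\ref{lem:train}(a). A short hull is determined by the node $c'=cP$ and the multiplier
$a\le z$. By \eqref{eq:hull}, it contains $x$ only when $y$ lies in a certain interval of
length $(s(t)+h(t))/c'$. This has conditional probability at most $2/(c'\Lambda^2z)$. It is
possible only if $x/(c'a)$ lies in the window of $t$. By (S1), the conditional expectations
sum to at most
\[
 \sum_{c'\le N}\ \sum_{a\le z}m\cdot\frac2{c'\Lambda^2z}\le\frac{2m(1+L)}{\Lambda^2}
 \le\frac1\Lambda.
\]

\emph{Middle echoes.} Again one step is one round. It contributes at most $4$, by
Lemma~\ref{lem:train}(d). Only requests with $zt\le x$ contribute, and for these
$\ell(t)\ge\Lambda^3\ell(x)$. Fix a prime $q$ and a node $c$. The event $q\in R_c$ has
conditional probability at most $h(t)/(c\,\ell(t))$. By Claim I, the prime $q$ is drawn for
$c$ with conditional probability at most
\[
 \frac{h(t)}{c\,\ell(t)}\cdot\frac{4\Lambda}{h(t)}\le\frac4{c\,\Lambda^2\ell(x)}.
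\]
This is possible only if $q/c$ lies in the window of $t$. We sum over the pairs $(n,q)$, over
$c$, and over the requests using (S1). The total is at most
\[
 10L\,\ell(x)\sum_{c\le N}m\cdot\frac4{c\,\Lambda^2\ell(x)}\le\frac{40mL(1+L)}{\Lambda^2}
 \le\frac1\Lambda.
\]

\emph{Outer echoes.} Now we use a finer filtration, in which each draw of a point $y$ or of a
prime is a separate step. A prime $q\ge w$ has at most one multiple in $I_x$, so a step
contributes at most $1$. Only requests with $tB(t)\le x$ contribute, and for these
$h(t)\ge\Lambda^3\ell(x)$. By Claim I, a given prime in the current range is drawn with
conditional probability at most $4/(\Lambda^2\ell(x))$. We sum over the pairs $(n,q)$ and,
using (S2), over the ranges that contain $q$. The total is at most
\[
 10L\,\ell(x)\cdot(2m+1)\cdot\frac4{\Lambda^2\ell(x)}\le\frac1\Lambda.
\]
This proves the claim. \hfill$\diamond$

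\medskip
The first count is $A(x)$, and $M(x)$ is at most one plus the sum of the other two. The bound
on the second moment follows from Claim II. If the procedure aborts, then for some $x$ one of
the three counts is at least $m/3$. This has probability at most
$3N\cdot e\,\Lambda^{-m/12}\le3e/N\le1/2$.
\end{proof}

\section{From schedules to signs}

We now assign values to the primes of a schedule. Put $M(x)=A(x)=0$ for $x<w$.

\begin{proposition}\label{prop:signs}
For every schedule and every $\omega$ with $|\omega|=1$, there is a completely multiplicative
function $g$ with $|g|\equiv1$ such that, for all integers $x\le N$,
\[
 \Big|\sum_{n\le x}g(n)-F_{\omega,k}(x)\Big|\le1+6M(x)+8A(x).
\]
If $\omega=-1$, then $g$ can be taken with values in $\{-1,1\}$.
\end{proposition}

\begin{proof}
We give every request and every echo a complex \emph{weight} of modulus at most $2$. For
$\omega=-1$ all weights will lie in $\{-2,0,2\}$.

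Let $T(x):=\omega^kS_\omega(x/w)$ if $\omega\ne-1$, and
$T(x):=2\lfloor\omega^kS_\omega(x/w)/2\rfloor$ if $\omega=-1$. This function vanishes for
$x<w$ and jumps only at multiples of $w$. Its jumps are the weights of the initial requests.
By \eqref{eq:digits},
\begin{equation}\label{eq:start}
 |S_\omega(x)-F_{\omega,k}(x)-T(x)|\le1.
\end{equation}

Start with $g=g_\omega$ and go through the requests in the order in which they were served.
Let the current request have weight $\sigma$. For each of its nodes $c$ put
\[
 \tau_c:=-\sigma\,\mu(c)\,g_\omega(c).
\]
Since $|\tau_c|\le2$, we can write $\tau_c=\alpha+\beta$ with $|\alpha|=|\beta|=1$. For
$\omega=-1$ we take $\alpha,\beta\in\{-1,1\}$. If $c$ is not a dummy node, we change
$g(q_c^+)$ from $1$ to $\alpha$, and then $g(q_c^-)$ from $-1$ to $\beta$. After each change
we extend $g$ completely multiplicatively. No prime is drawn twice, so the old values are as
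stated, and the two increments add up to $\tau_c$.

The weight of the echo $(c,\pm,a)$ is the change in $g(aq_c^\pm)$ caused by the change at
$q_c^\pm$. A request created by an echo inherits its weight, which is therefore known before
that request is reached. For a dummy node we change nothing and formally give each echo
$(c,\pm,a)$ the weight $g_\omega(a)\tau_c/2$; for $\omega=-1$ we instead give the whole weight
$g_\omega(a)\tau_c$ to $(c,+,a)$. These echoes lie beyond $N$.

All changed primes are at least $w>z^2$. So if $a\le z^2$, then $g(a)=g_\omega(a)$ at all
times, and the two echoes $(c,\pm,a)$ have total weight
\begin{equation}\label{eq:pair}
 g_\omega(a)\tau_c=-\sigma\,\mu(c)\,g_\omega(ca).
\end{equation}
By Lemma~\ref{lem:train}(c) this applies to all inner echoes.

Let $g$ be the final function and let $x\le N$. By telescoping, $\sum_{n\le x}g(n)$ equals
$S_\omega(x)$ plus the weights of all echoes at positions up to $x$. Each such echo is either
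inner or has created a request with the same position and weight. By \eqref{eq:start}, up to
an error of at most $1$,
\[
 \sum_{n\le x}g(n)-F_{\omega,k}(x)
 =\sum_{\substack{\text{requests}\\\text{up to }x}}\text{weight}
 +\sum_{\substack{\text{inner echoes}\\\text{up to }x}}\text{weight}.
\]
We split the requests and inner echoes into groups of total weight zero.

A request is grouped with the two echoes of index $1$ in its train. By \eqref{eq:pair} the
total weight is $\sigma-\sigma=0$. The group lies in the window of the request, so it
contributes only if $x$ lies in that window. By \eqref{eq:window} at most $M(x)$ such groups
contribute, each at most $6$.

The other inner echoes form the short quadruples. By \eqref{eq:pair} and $\mu(cP)=-\mu(c)$,
each has total weight zero. It contributes only if its hull contains $x$. So at most $A(x)$
quadruples contribute, each at most $8$.
\end{proof}

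\section{Applications}\label{sec:applications}

It remains to derive the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
First consider the cases excluded in Section~\ref{sec:trains}. If $N$ or $L/\lambda$ is
bounded, then $L=O(\Delta)$, and we redefine $k:=\lfloor\log_3N\rfloor+1$. If $w>N$, we keep
$k$. In both cases $S_\omega(x)=F_{\omega,k}(x)$ for $x\le N$. By \eqref{eq:low}, we may take
$g=g_{-1}$ in (a) and $f(n)=k^{-1/2}(g_\omega(n))_{\omega^k=1}$ in (b).

In the remaining case, Proposition~\ref{prop:schedule} provides a schedule. For (a), apply
Proposition~\ref{prop:signs} with $\omega=-1$. Since $g$ is completely multiplicative,
\eqref{eq:low} and \eqref{eq:size} give
\[
 \disc_N(g)=\max_{x\le N}\Big|\sum_{n\le x}g(n)\Big|\le\lceil k/2\rceil+1+14m
 \le\log_9H+O(\Delta).
\]

For (b), run the procedure conditioned on producing a schedule. Independently, draw a uniform
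$k$-th root of unity $\omega$. Let $g$ be the resulting random function from
Proposition~\ref{prop:signs}. Let $f(n)$ be the random variable $g(n)$, viewed as a unit
vector in $L^2$ of this probability space. The conditioning at most doubles second moments.
As $|g(d)|=1$, for $dn\le N$ we get
\[
 \Big\|\sum_{j\le n}f(dj)\Big\|=\Big\|\sum_{j\le n}g(j)\Big\|_{L^2}
 \le\|F_{\omega,k}(n)\|_{L^2}+\|1+6M(n)+8A(n)\|_{L^2}\le\sqrt k+O(1).
\]
By \eqref{eq:size}, $k\lesssim\log H+\Delta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hilbert}]
We may assume that $N$ is large. Apply Theorem~\ref{thm:general} with $H:=G(N)$ and
$\lambda:=L^{1/3}$. Its hypothesis holds because $e^{-\lambda}H\le1$. Here
$\log H\le L^{1/3}$ and $\Delta\le L^{2/3}\sqrt{\log L}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Let $N_i:=2^{2^i}$ and let $f_i$ attain $D(N_i)$. Define $f(n):=f_i(n)$ for
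$N_{i-1}<n\le N_i$, and $f(1)=f(2)=1$. The part of a homogeneous progression that lies in
$(N_{i-1},N_i]$ is the difference of two homogeneous progressions in $[N_i]$. So for
$N_{I-1}<N\le N_I$,
\[
 \disc_N(f)\le2+2\sum_{i=1}^ID(N_i),\qquad\text{and}\qquad 2^I\lesssim\log N.
\]
In case (a), Theorem~\ref{thm:main} gives $D(N_i)\lesssim2^{2i/3}\sqrt i$ for large $i$, and
the sum is dominated by its last term. In case (b), apply Theorem~\ref{thm:general} with
$H:=G(N)$ and $\lambda:=\max\{L^{1/3},\log G(N)\}=o(L)$. Then $\Delta=o(L)$, so
$D(N_i)=o(2^i)$ and the sum is $o(2^I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
Fix $\vartheta\in(7/12,1)$ and put $H:=N^\vartheta$ and $\lambda:=L^{1/3}$. For $y\in[H,N]$ we
have $y^\vartheta\le H\le y$. So for large $N$, Theorem~\ref{thm:huxley} verifies the
hypothesis of Theorem~\ref{thm:general}. We get $\disc_N(g)\le\vartheta\log_9N+o(\log N)$.
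Now let $\vartheta$ tend to $7/12$.
\end{proof}

Any better exponent for primes in short intervals modulo $3$ can be substituted for $7/12$.

\section{Open problems}

The main task is to remove the hypothesis on primes.

\begin{conjecture}
Unconditionally, $D(N)=o(\log N)$.
\end{conjecture}

Primes in almost all short intervals do not suffice for our proof, since one long gap leaves
many ternary digits uncorrected. Sieves do supply almost primes in every interval
$[y,y+y^\varepsilon]$ with $y$ large. However, changing the function on the multiples of a
composite number affects different progressions differently, and we could not control these
effects.

The exponent $2/3$ comes from taking $\lambda\ge L^{1/3}$, which keeps the number
$m\approx L/\lambda$ of overlapping requests below $\Delta$. The other costs in our proof
balance near $\sqrt{\log N}$. This suggests the following.

\begin{conjecture}
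One has $D(N)\le(\log N)^{1/2+o(1)}$.
\end{conjecture}

Finally, our multiplicative functions depend on $N$, and the sequence in
Corollary~\ref{cor:infinite} is not multiplicative. The prediction of Erd\H{o}s may survive in
the following form.

\begin{conjecture}
Every completely multiplicative $g:\setN\to\{-1,1\}$ satisfies
\[
 \limsup_{x\to\infty}\frac1{\log x}\Big|\sum_{n\le x}g(n)\Big|>0.
\]
\end{conjecture}

\end{document}
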